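\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing cycles and pole order filtrations]
{Vanishing cycles and pole order filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

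\begin{abstract}
Dimca and Sticlaru computed the pole order filtration $P$ on the cohomology of the complement $U$ of a nodal surface in $\PP^3$, and showed that it differs from the Hodge filtration $F$ in every degree $N\geq 4$. We give a short proof of their theorem, which uses neither the pole order spectral sequence nor the Koszul complex. Passing to the limit in Riemann's bilinear relation on a nearby smooth surface expresses the cup product of two residues as a sum over the nodes, and this identifies the subspace $P^2H^3(U)$ itself. We also include an elementary proof of their formula for the Jacobian syzygies of a nodal hypersurface.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We write $S=\bigoplus_k S_k$ for the ring $\C[x_0,\dots,x_n]$ with its usual grading. Fix $f\in S_N$, with partial derivatives $f_0,\dots,f_n$, and assume that the hypersurface $D:f=0$ in $\PP^n$ is {\it nodal}, i.e. that its singular set $\NN$ consists of ordinary double points. If $I\subset S$ is the ideal of $\NN$, the {\it defect} of $\NN$ in degree $k$ is
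\begin{equation}
\label{eq:def}
\defect S_k(\NN)=|\NN|-\dim (S/I)_k .
\end{equation}
It equals $|\NN|$ for $k<0$. We set $U=\PP^n\setminus D$ and denote by $D_s:f_s=0$ a smooth hypersurface of degree $N$. Homology and cohomology have complex coefficients.

Take first $n=3$, and let $\Omega_0=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_3$. Besides the Hodge filtration $F$ of \cite{De}, the group $H^3(U)$ carries the {\it pole order filtration} $P$, where $P^j$ is the image of the hypercohomology of the complex $\Omega^j(D)\to\Omega^{j+1}(2D)\to\cdots$ on $\PP^3$. By Bott's theorem \cite{Bo}, the sheaves $\Omega^j(m)$ with $m>0$ have no higher cohomology. Hence, concretely,
$$P^3H^3(U)=\Big\{\Big[\frac{B\Omega_0}{f}\Big]: B\in S_{N-4}\Big\},\qquad
P^2H^3(U)=\Big\{\Big[\frac{A\Omega_0}{f^2}\Big]: A\in S_{2N-4}\Big\}.$$
Our aim is a simple proof of the following result of Dimca and Sticlaru \cite[Theorem 1.7]{DSt}, which settled a question raised in \cite{DSW}.

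\begin{thm}
\label{thmA}
For a nodal surface $D$ of degree $N$ in $\PP^3$ one has
\begin{align*}
\dim \Gr_P^2H^3(U)&=h^{1,1}(D_s)-1-\defect S_{N-4}(\NN),\\
\dim \Gr_F^2H^3(U)&=h^{1,1}(D_s)-1-|\NN|.
\end{align*}
The equality $P^2H^3(U)=F^2H^3(U)$ holds exactly when $D$ is smooth or $N<4$.
\end{thm}

The difficulty lies in the first formula. In \cite{DSt}, the first page of the spectral sequence of $P$ is identified with Koszul cohomology, its terms are computed by the Cayley--Bacharach theorem, and its differentials are controlled by comparison with local spectral sequences at the nodes. The later, much more general results of Dimca and Saito \cite{DS1}, \cite{DS2} and of Saito \cite{Sa} also go through this spectral sequence, see \cite{JS} for a recent account of the nodal case. For the filtration $F$ alone we refer to \cite{St}, \cite{DSW}, \cite{KT}.

We compute a single cup product instead. As recalled in the second section, a class in $H^3(U)$ has a residue in $H^2(X)$, where $X$ is the blow-up of $D$ at the nodes, and it lies in $F^2$ exactly when this residue is orthogonal to the holomorphic $2$-forms. Choose the coordinates so that all the nodes lie in the chart $x_0=1$. Polynomials are evaluated in this chart, and we set $\hess(p)=\det\big(\partial_i\partial_jf(p)\big)_{1\leq i,j\leq 3}$, which is nonzero for $p\in\NN$.

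\begin{thm}
\label{thmB}
For all $A\in S_{2N-4}$ and $B\in S_{N-4}$ one has
$$\Res\frac{A\Omega_0}{f^2}\cdot \Res\frac{B\Omega_0}{f}
=8\pi^2\sum_{p\in\NN}\frac{A(p)B(p)}{\hess(p)}.$$
\end{thm}

The reason is easy to state. On a nearby smooth surface $f=tg$ the corresponding product is zero, because of the Hodge types. The periods of the two residues over a vanishing sphere behave like $t^{-1/2}$ and $t^{1/2}$, so each node leaves a finite contribution when $t\to0$. The details are in the third section, where Theorem \ref{thmA} follows by taking the rank of this pairing.

We have not seen Theorem \ref{thmB} in the literature, but it has close relatives. For a smooth hypersurface, Carlson and Griffiths \cite{CG} express cup products of residues by a Grothendieck residue. The link between the asymptotics of vanishing periods and the local residue is due to Varchenko \cite{Va}. The same pencil is used by Steenbrink \cite{St} to study the Hodge filtration.

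\medskip

The last section is independent of the others and treats the second main result of \cite{DSt}, Theorem 1.5 there, on which the original proof of Theorem \ref{thmA} relies. Now $n\geq2$ is arbitrary. Let $M(f)=S/(f_0,\dots,f_n)$, and let $K^*(f)$ be the Koszul complex of $f_0,\dots,f_n$. It is graded so that $H^n(K^*(f))_{m+n}$ is the space of syzygies $\sum a_if_i=0$ with $a_i\in S_m$, modulo the trivial ones, which are generated by the relations $f_jf_i-f_if_j=0$.

\begin{thm}
\label{thmC}
Let $D\subset\PP^n$ be nodal of degree $N\geq2$, and set $T=(n+1)(N-2)$. For every integer $k$ one has
\begin{align*}
\dim H^n(K^*(f))_{nN-n-1-k}&=\defect S_k(\NN),\\
\dim M(f)_{T-k}&=\dim M(f_s)_k+\defect S_k(\NN).
\end{align*}
In particular, if $\NN\neq\emptyset$, then $\dim M(f)_j=|\NN|$ for all $j\geq T$.
\end{thm}

This was extended to all isolated singularities in \cite{D2}, and by local duality in \cite{DS1}. Here our contribution is modest. We keep the reduction to a complete intersection made in \cite{DSt}, but arrange for this intersection to be reduced. The required duality can then be proved in a few lines by Kronecker's interpolation method \cite{Kr}.

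\section{Resolution, smoothing and the Hodge filtration} \label{sec:two}

In this section and the next one $n=3$. Let $Z$ be a smooth divisor in a smooth algebraic threefold $Y$. The residue map $\Res:H^3(Y\setminus Z)\to H^2(Z)$ is defined by
$$\int_\gamma\Res\alpha=\frac1{2\pi i}\int_{\tau(\gamma)}\alpha,$$
where $\tau(\gamma)$ is a thin tube around the $2$-cycle $\gamma$. For a form with a simple pole it is the Poincar\'e residue. We use three classical facts, see \cite{De}, \cite{Gr} and \cite[Section 6.1]{Vo}.

\begin{itemize}
\item[(R1)] There is an exact sequence of mixed Hodge structures
$$H^3(Y)\to H^3(Y\setminus Z)\xrightarrow{\Res}H^2(Z)(-1)\to H^4(Y)\to H^4(Y\setminus Z).$$
\item[(R2)] When $Z$ and $\gamma$ move slightly, the tube can be kept fixed. So the periods of residues depend smoothly on parameters, and may be differentiated under the integral sign.
\item[(R3)] If $Y=\PP^3$ and the rational $3$-form $\alpha$ has a pole of order at most $2$ along the smooth surface $Z$, then $\Res\alpha\in F^1H^2(Z)$.
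\end{itemize}

We compare two smooth surfaces attached to $D$. The first is the {\it resolution}. Let $\widetilde\PP$ be the blow-up of $\PP^3$ at $\NN$ and let $X\subset\widetilde\PP$ be the strict transform of $D$. It is smooth and meets the exceptional plane over $p\in\NN$ transversally, along a conic $E_p$ with $E_p^2=-2$. If $H$ is the pull-back of the hyperplane class, adjunction gives $K_X=(N-4)H$. Since $D$ is a normal hypersurface, $H^0(X,kH)=(S/(f))_k$. In particular, the holomorphic $2$-forms on $X$ are the Poincar\'e residues
$$\omega_B=\Res\frac{B\Omega_0}{f},\qquad B\in S_{N-4}.$$

The second is a {\it smoothing}. Choose $g\in S_N$ defining a smooth surface disjoint from $\NN$. The pencil $D_t:f=tg$ has only finitely many singular members, so $D_t$ is smooth for small real $t>0$. By the Morse lemma, there are holomorphic coordinates $z$ centered at each node $p$ in which
$$f/g=q(z)=z_1^2+z_2^2+z_3^2 .$$
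The part of $D_t$ in a small ball $|z|\leq\epsilon$ is given by $q=t$. It retracts onto the {\it vanishing sphere} $\delta_p=\{z\in\R^3:q(z)=t\}$, which has self-intersection $-2$.

Let $W$ be obtained from $D$ by removing the interiors of these balls. It is a deformation retract of $D\setminus\NN$, and its boundary consists of copies of $\R\PP^3$. By Ehresmann's theorem, the part of $D_t$ outside the balls is isotopic to $W$ for small $t$, and we identify it with $W$. Since $H_1(\R\PP^3)=H_2(\R\PP^3)=0$, the Mayer--Vietoris sequence gives
\begin{equation}
\label{eq:split}
H_2(X)=H_2(W)\oplus\bigoplus_{p\in\NN}\C E_p,\qquad
H_2(D_t)=H_2(W)\oplus\bigoplus_{p\in\NN}\C\delta_p .
\end{equation}
Both sums are orthogonal for the intersection form, as the summands have disjoint supports. They show that $b_2(X)=b_2(D_t)$. Both surfaces have $h^{2,0}=\dim S_{N-4}$, and therefore $h^{1,1}(X)=h^{1,1}(D_s)$.

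Let $V\subset H^2(X)$ be the Hodge substructure orthogonal to all the curves $E_p$. By \eqref{eq:split}, restriction identifies $V$ with $H^2(D\setminus\NN)$. Apply (R1) to $Y=\PP^3\setminus\NN$ and $Z=D\setminus\NN$. Here $H^3(Y)=0$ and $H^4(Y)=\C(-2)$, while $H^4(U)=0$ since $U$ is affine. We get the exact sequence
\begin{equation}
\label{eq:gysin}
0\to H^3(U)\xrightarrow{\Res}V(-1)\to\C(-2)\to0 .
\end{equation}
From now on the residues of classes in $H^3(U)$ are viewed in $V$, and the product in Theorem \ref{thmB} is the cup product on $X$.

Morphisms of mixed Hodge structures are strict, so $F^jH^3(U)$ is the inverse image of $F^{j-1}H^2(X)$ under the injective map $\Res$. Now $F^2H^2(X)$ consists of the forms $\omega_B$, and $F^1H^2(X)$ is its orthogonal. Since $h^{1,1}(V)=h^{1,1}(D_s)-|\NN|$, the sequence \eqref{eq:gysin} yields the following description of $F$.

\begin{prop}
\label{propF}
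One has $F^3H^3(U)=P^3H^3(U)$ and
$$\dim\Gr_F^2H^3(U)=h^{1,1}(D_s)-1-|\NN|.$$
Moreover, $F^2H^3(U)$ is the kernel of the map
$$\phi:H^3(U)\to (S_{N-4})^*,\qquad \phi(\alpha)(B)=\Res\alpha\cdot\omega_B .$$
\end{prop}

Two more facts are needed. Both are known, and both have quick direct proofs. The first is a special case of a theorem of Deligne and Dimca \cite{DD}.

\begin{lem}
\label{lemFP}
$F^2H^3(U)\subset P^2H^3(U)$.
\end{lem}

\begin{proof}
The divisor $D'=\widetilde\PP\setminus U$ has normal crossings, so by definition $F^2H^3(U)$ is the image of $\HH^3(\widetilde\PP,\Omega^{\geq2}(\log D'))$. Over the open set $Y=\PP^3\setminus\NN$, this complex of algebraic sheaves is contained in $\mathcal P=[\Omega^2(D)\to\Omega^3(2D)]$. Hence $F^2H^3(U)$ lies in the image of the middle term of the exact sequence
$$H^0(Y,\Omega^3(2D))\to\HH^3(Y,\mathcal P)\to H^1(Y,\Omega^2(D)).$$
A vector bundle on $\PP^3$ has depth $3$ at each closed point, so removing $\NN$ changes neither its $H^0$ nor its $H^1$. Thus the last term vanishes by Bott's theorem, and the first consists of the forms $A\Omega_0/f^2$.
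\end{proof}

The second fact is \cite[Theorem 5.1 (iv)]{DSt}. Statements of this kind go back to Severi \cite{Se}, and vanishing theorems are a standard way to obtain them.

\begin{lem}
\label{lemInd}
The evaluation map $S_{2N-4}\to\C^{\NN}$ is surjective.
\end{lem}

\begin{proof}
Set $E=\sum_pE_p$. The partial derivatives of $f$ generate the ideal sheaf of $\NN$, so $\widetilde\PP$ is the closure in $\PP^3\times\PP^3$ of the graph of $(f_0:\dots:f_3)$. The restriction of $\OO(1,1)$ to $X$ is $NH-E$, which is therefore ample. By Kodaira's vanishing theorem, $K_X+NH-E=(2N-4)H-E$ has no $H^1$. Hence $H^0(X,(2N-4)H)$ maps onto $H^0(E,\OO_E)=\C^\NN$.
\end{proof}

\section{Vanishing periods and the pole order filtration} \label{sec:three}

\begin{proof}[Proof of Theorem \ref{thmB}]
For small $t\geq0$ consider the classes
$$u_t=\Res\frac{A\Omega_0}{(f-tg)^2},\qquad v_t=\Res\frac{B\Omega_0}{f-tg},$$
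which lie in $H^2(D_t)$ for $t>0$ and in $V$ for $t=0$. By \eqref{eq:split} and Poincar\'e duality, the symmetric intersection form on the complex vector space $H_2(W)$ is nondegenerate. Choose an orthonormal basis $(\gamma_i)$ for it.

For $t>0$ the class $v_t$ has type $(2,0)$ and $u_t\in F^1H^2(D_t)$ by (R3), so $u_t\cdot v_t=0$. In the orthogonal basis formed by the $\gamma_i$ and the $\delta_p$, this relation reads
\begin{equation}
\label{eq:riemann}
\sum_i\int_{\gamma_i}u_t\int_{\gamma_i}v_t=\frac12\sum_{p\in\NN}\int_{\delta_p}u_t\int_{\delta_p}v_t .
\end{equation}
Let $t\to0$. By (R2), the left hand side tends to $\sum_i\int_{\gamma_i}u_0\int_{\gamma_i}v_0$. This is $u_0\cdot v_0$, by the first decomposition in \eqref{eq:split} and because $u_0$ and $v_0$ vanish on the curves $E_p$.

For the right hand side, fix a node $p$ and write $dz=dz_1\wedge dz_2\wedge dz_3$. Near $p$ we have $A\Omega_0/g^2=a\,dz$ and $B\Omega_0/g=b\,dz$ with $a$, $b$ holomorphic, so our two forms are $a\,dz/(q-t)^2$ and $b\,dz/(q-t)$. On the real sphere $\delta_p$, of radius $\sqrt t$, the form $dz/dq$ is the area element divided by $2\sqrt t$. Integrating a Taylor series term by term, we get for any holomorphic germ $c$ a convergent expansion
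$$\int_{\delta_p}\Res\frac{c\,dz}{q-t}=2\pi\, t^{1/2}\big(c(0)+c_1t+c_2t^2+\cdots\big).$$
Use this once with $c=b$, and once with $c=a$ after differentiating in $t$, as (R2) allows. We find
$$\int_{\delta_p}v_t=2\pi\,t^{1/2}\big(b(0)+O(t)\big),\qquad
\int_{\delta_p}u_t=\pi\,t^{-1/2}\big(a(0)+O(t)\big).$$
So the contribution of $p$ to the right hand side of \eqref{eq:riemann} tends to $\pi^2a(0)b(0)$.

Finally, let $\kappa=\det(\partial x_i/\partial z_j)(0)$ in the chart $x_0=1$. Then $a(0)b(0)=A(p)B(p)\kappa^2/g(p)^3$, and taking Hessians in $f/g=q$ gives $\kappa^2\hess(p)/g(p)^3=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $e_p\in(S_{N-4})^*$ be the evaluation at $p$. Theorem \ref{thmB} says that
$$\phi\Big(\frac{A\Omega_0}{f^2}\Big)=8\pi^2\sum_{p\in\NN}\frac{A(p)}{\hess(p)}\,e_p .$$
By Lemma \ref{lemInd} the numbers $A(p)$ are arbitrary. Hence $\phi(P^2H^3(U))$ is the span of the $e_p$, which is the dual of $(S/I)_{N-4}$. The kernel of $\phi$ is $F^2H^3(U)$ by Proposition \ref{propF}, and it lies in $P^2H^3(U)$ by Lemma \ref{lemFP}. Therefore
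\begin{equation}
\label{eq:quot}
P^2H^3(U)/F^2H^3(U)\cong\big((S/I)_{N-4}\big)^* .
\end{equation}
This space has dimension $|\NN|-\defect S_{N-4}(\NN)$, and it is zero exactly when $\NN=\emptyset$ or $N<4$. Proposition \ref{propF} gives $\dim\Gr_F^2H^3(U)$. Since $P^3=F^3$, adding the dimension of \eqref{eq:quot} gives $\dim\Gr_P^2H^3(U)$.
\end{proof}

The argument determines the subspace $P^2H^3(U)$, and not only its dimension.

\begin{cor}
\label{corP}
A class $\alpha\in H^3(U)$ is represented by a rational form with at most a double pole along $D$ if and only if $\Res\alpha\cdot\omega_B=0$ for every $B\in S_{N-4}$ vanishing at the nodes.
\end{cor}

\begin{ex}
\label{exP}
\noindent (i) Suppose that $D$ has a single node $p$ and that $N\geq4$. Then the class of $A\Omega_0/f^2$ lies in $F^2H^3(U)$ exactly when $A(p)=0$. So $x_0^{2N-4}\Omega_0/f^2$ is an explicit class in $P^2$ which is not in $F^2$.

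\noindent (ii) For a singular nodal quartic we have $I_0=0$, and hence $P^2H^3(U)=H^3(U)$. The class of $A\Omega_0/f^2$ lies in the hyperplane $F^2H^3(U)$ exactly when $\sum_pA(p)/\hess(p)=0$.
\end{ex}

\section{Syzygies and interpolation on a complete intersection} \label{sec:four}

Now $D\subset\PP^n$ is any nodal hypersurface of degree $N\geq2$. Let $g_0,\dots,g_n$ be obtained from $f_0,\dots,f_n$ by a general invertible constant matrix. This changes neither $M(f)$ nor the Koszul cohomology. The hypersurfaces $g_1=0,\dots,g_n=0$ meet transversally in a finite set $\Gamma$. Away from $\NN$ this is Bertini's theorem, and at a node it holds because the differentials of the $f_i$ span the cotangent space. The zeros of $g_0$ on $\Gamma$ are exactly the nodes.

As $\Gamma$ is a reduced complete intersection, $g_1,\dots,g_n$ is a regular sequence which generates its ideal. The ring $R=S/(g_1,\dots,g_n)$ has Hilbert series
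\begin{equation}
\label{eq:hilb}
\sum_m(\dim R_m)t^m=\frac{(1+t+\dots+t^{N-2})^n}{1-t}.
\end{equation}
Choose the coordinates so that $\Gamma$ lies in the chart $x_0=1$. Then $R_m$ is the subspace of $\C^\Gamma$ formed by the restrictions of the polynomials of degree at most $m$ in $x=(x_1,\dots,x_n)$. Let $\jac(p)\neq0$ be the Jacobian determinant of $g_1,\dots,g_n$ at $p\in\Gamma$, and give $\C^\Gamma$ the nondegenerate bilinear form
$$\langle u,v\rangle=\sum_{p\in\Gamma}\frac{u(p)v(p)}{\jac(p)}.$$
The next lemma is a classical form of the Jacobi formula and of the Cayley--Bacharach theorem, see \cite{EGH} and \cite{Pl}.

\begin{lem}
\label{lemK}
Set $\sigma=n(N-2)$. Then $R_k^\perp=R_{\sigma-1-k}$ for every integer $k$.
\end{lem}

\begin{proof}
Following Kronecker, write $g_i(x)-g_i(y)=\sum_jg_{ij}(x,y)(x_j-y_j)$ for $1\leq i\leq n$, with $\deg g_{ij}\leq N-2$. The polynomial $\Delta(x,y)=\det(g_{ij})$ has total degree at most $\sigma$. For $p\in\Gamma$ we have $\Delta(p,p)=\jac(p)$. For $p'\neq p$ in $\Gamma$ we have $\Delta(p',p)=0$, since the matrix kills $p'-p$. So any $u\in\C^\Gamma$ is the restriction of the polynomial $x\mapsto\langle u,\Delta(x,\cdot)\rangle$. If $u\in R_k^\perp$, the monomials of $\Delta$ of degree at most $k$ in $y$ contribute nothing. Hence $R_k^\perp\subset R_{\sigma-1-k}$.

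By \eqref{eq:hilb} we have $\dim R_{\sigma-1}<\dim R_\sigma$, so $0\neq R_{\sigma-1}^\perp\subset R_0$. Thus the constant function $1$ is orthogonal to $R_{\sigma-1}$. For $u\in R_{\sigma-1-k}$ and $v\in R_k$ this gives $\langle u,v\rangle=\langle1,uv\rangle=0$, which is the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $m=\sigma-1-k$, so that $m+n=nN-n-1-k$ and $m+N-1=T-k$. Consider the multiplication map
$$g_0:R_m\to R_{m+N-1}.$$
Sending a syzygy $\sum a_ig_i=0$ to the class of $a_0$ maps $H^n(K^*(f))_{m+n}$ onto the kernel of $g_0$. This map is injective. Indeed, if $a_0\in(g_1,\dots,g_n)$, we reach $a_0=0$ by subtracting trivial syzygies, and a regular sequence has only trivial syzygies.

The kernel of $g_0$ consists of the functions in $R_m=R_k^\perp$ which are supported on $\NN$. It is therefore the orthogonal in $\C^\NN$ of the image of $S_k$, and has dimension $\defect S_k(\NN)$. This is the first formula.

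The cokernel of $g_0$ is $M(f)_{T-k}$. So $\dim M(f)_{T-k}-\defect S_k(\NN)$ equals $\dim R_{m+N-1}-\dim R_m$. By \eqref{eq:hilb}, this is the coefficient of $t^{T-k}$ in $(1+t+\dots+t^{N-2})^{n+1}$. That polynomial is the Hilbert series of $M(f_s)$ and is palindromic of degree $T$, whence the second formula. The last claim is the case $k\leq0$.
\end{proof}

For plane curves we recover the bound of \cite[Theorem 1.2]{DSt}, by the usual adjunction argument.

\begin{cor}
\label{corC}
If $C:f=0$ is a nodal plane curve of degree $N\geq2$, then $\dim M(f)_j=\dim M(f_s)_j$ for all $j\leq2N-4$.
\end{cor}

\begin{proof}
Let $E$ be the reduced preimage of $\NN$ in the normalization $\widetilde C$. Then $K_{\widetilde C}=(N-3)H-E$, and the direct image of $\OO(-E)$ is the ideal of $\NN$ in $\OO_C$. For $k\geq N-2$, Serre duality gives $H^1(\widetilde C,kH-E)=0$, and hence $\defect S_k(\NN)=0$. Now apply Theorem \ref{thmC} with $T=3N-6$.
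\end{proof}

\begin{rk}
\label{rkE2}
The degeneration at $E_2$ of the pole order spectral sequence of a nodal surface, \cite[Theorem 5.1 (i)]{DSt}, was not needed above. It follows from a short local computation, compare \cite[Theorem 5.3]{DS1}. Apart from the constants, the first page consists of the spaces $H^3(K^*(f))_j$ and $M(f)_{j-4}$, in total degrees $2$ and $3$, with $j$ a positive multiple of $N$. Up to a nonzero factor, $d_1$ sends a syzygy $a=(a_0,\dots,a_3)$ of $f_0,\dots,f_3$ to $\dv a=\sum\partial_ia_i$, see \cite[Chapter 6]{D1}. So it is enough to show that $d_1$ is injective.

In the chart $x_0=1$, Euler's formula shows that the vector field $\xi=\sum_{i=1}^3(a_i-x_ia_0)\partial_i$ satisfies $\xi(f)=-Na_0f$ and $\dv a=\dv\xi+ja_0$. At a node $p$, the linear terms of the first identity give $\xi(p)=0$, and its quadratic terms give $(\dv\xi)(p)=-\frac{3N}2a_0(p)$. Thus
$$(\dv a)(p)=\Big(j-\frac{3N}{2}\Big)a_0(p),$$
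where $j\neq 3N/2$. If $d_1a=0$, it follows that $a_0$, and then all the $a_i$, vanish on $\NN$. When the syzygy is written in terms of $g_0,\dots,g_3$, the coefficient of $g_0$ then vanishes on the whole of $\Gamma$. So the syzygy is trivial, by the proof of Theorem \ref{thmC}.
\end{rk}

\end{document}
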